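\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title{Triple Massey products and a quadratic map to the Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Min\'a\v{c} and N. D. T\^an proved that over a global field with a primitive $p$-th root of unity, every defined triple Massey product of characters modulo $p$ contains $0$. We deduce this from Hilbert's Theorem 90, the cohomology of cyclic groups and one identity between cochains. The same short argument covers all primes, all fields with the required root of unity, and composite moduli.
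\end{abstract}
\maketitle

\section{Introduction}
The triple product of W. S. Massey \cite{M} is a secondary operation, available when two consecutive cup products are zero. In Galois cohomology it is the obstruction to assembling three characters into a unipotent representation of dimension four \cite{Dwy}. This obstruction is known to vanish, and our purpose is to give a simple reason why.

Fix an integer $m\geq 2$ and a field $K$ containing a primitive $m$-th root of unity $\zeta$. The main case is that of a prime $m=p$. Let $K_s$ be a separable closure of $K$ and put $G_K=\Gal(K_s/K)$. The Kummer character $\chi_a\colon G_K\to\Z/m$ of $a\in K^\times$ is given by $\sigma(\sqrt[m]{a})/\sqrt[m]{a}=\zeta^{\chi_a(\sigma)}$. The following theorem is due to M. J. Hopkins and K. G. Wickelgren \cite{HW} for $p=2$, and to J. Min\'a\v{c} and N. D. T\^an in general.

\begin{thm}[{\cite[Theorem 1.3]{MT2}}]
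\label{thm:global}
Suppose that $m=p$ is prime and that $K$ is a global field. For all $a,b,c\in K^\times$, if $\langle\chi_a,\chi_b,\chi_c\rangle\subseteq H^2(G_K,\F_p)$ is defined, then it contains $0$.
\end{thm}

Our proof uses neither that $K$ is global nor that $m$ is prime, so we state the result without these hypotheses.

\begin{thm}
\label{thm:main}
Let $m\geq2$ and let $K$ be any field containing a primitive $m$-th root of unity. For all $a,b,c\in K^\times$, if $\langle\chi_a,\chi_b,\chi_c\rangle\subseteq H^2(G_K,\Z/m)$ is defined, then it contains $0$.
\end{thm}

For prime $m$ this is a theorem of E. Matzri \cite{Ma1}; see \cite{MT1} for $m=2$, and \cite{EM2,MT3} for cohomological proofs. For composite $m$ it was proved by I. Efrat \cite{Ef} when $\chi_a$ and $\chi_c$ are linearly independent over $\Z/m$. We do not know of a reference for composite $m$ without that condition.

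We also recover the Galois-theoretic consequence \cite[Corollary 1.4]{MT2}, over any field. Here $\U_4(\F_p)$ is the group of upper unitriangular matrices of size four over $\F_p$.

\begin{cor}
\label{cor:U4}
Suppose that $m=p$ is prime, that $a,b,c\in K^\times$ are independent modulo $p$-th powers, and that $\chi_a\cup\chi_b$ and $\chi_b\cup\chi_c$ are zero in $H^2(G_K,\F_p)$. Then some Galois extension of $K$ with group $\U_4(\F_p)$ contains $\sqrt[p]{a}$, $\sqrt[p]{b}$ and $\sqrt[p]{c}$.
\end{cor}

The earlier approaches to Theorem~\ref{thm:global} that are relevant here are of three kinds.

The first kind is arithmetic. The proof in \cite{MT2} combines Poitou--Tate duality, a computation of locally trivial classes, and the local case. Efrat and Matzri \cite{EM1} use the Albert--Brauer--Hasse--Noether theorem and an auxiliary place to write a value of the Massey product as a sum of classes split by cyclic extensions.

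The second kind works over every field \cite{Ma1,EM2,MT3}; see also \cite{MS1} and \cite[\S1.6]{MS2}. One writes $b$ as a norm from $K(\sqrt[p]{a})$ and from $K(\sqrt[p]{c})$, applies Hilbert's Theorem 90 in the compositum, and matches the resulting elements with a defining system by constructing a Heisenberg extension. In \cite{EM2,MT3}, linearly dependent characters are treated separately.

The third kind is the closest to ours, and requires $p$ to be odd. Lam, Liu, Sharifi, Wake and Wang \cite[Theorem 6.2.1]{LLSWW} derive triple vanishing from their $p$-cyclic Massey vanishing property. They do so by comparing generalized Bockstein maps for a bicyclic quotient of $G_K$ with those for the cyclic quotients given by $\chi_a$, $\chi_c$ and $\chi_a+\chi_c$. We take from them the idea of using these three characters. As far as we recall, a similar reduction underlies Matzri's result for odd $p$ on products of weight $(1,n,1)$ \cite{Ma2}.

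Our proof rests on the single formula
\[
q(\chi,f)(\sigma,\tau)=f(\sigma)\chi(\tau)-\chi(\tau)^2\,\eta(\sigma),
\qquad\text{where }\ \partial f=\chi_b\cup\chi,\quad 2\eta=\chi_b.
\]
This is a $2$-cocycle which is visibly zero on $\ker\chi$, so its class is that of a cyclic algebra. It is quadratic in $(\chi,f)$, and the associated bilinear map is the Massey product, up to sign. These two observations give the theorem. What we add to the idea of \cite{LLSWW} is this explicit cocycle, and the remark that $\chi_b$ can be halved even when $p=2$, provided that $\eta$ takes values in $K_s^\times$. As a result we need no class field theory, norm equations, Heisenberg extensions or group rings, and no separate argument for dependent characters. The parity of $m$ enters only in the choice of $\eta$.

Sections 2 and 3 contain definitions and textbook material. The argument itself consists of Lemma~\ref{lem:q} and the computation in Section 5.

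\section{Review of triple Massey products}
All cochains are continuous and inhomogeneous. Let $\sC^i$ be the group of $i$-cochains of $G_K$ with values in the trivial module $\Z/m$. For $f,g\in\sC^1$ we have
\[
\partial f(\sigma,\tau)=f(\sigma)+f(\tau)-f(\sigma\tau),\qquad (f\cup g)(\sigma,\tau)=f(\sigma)g(\tau).
\]
We write $fg\in\sC^1$ for the pointwise product. A \emph{character} is an element $\chi\in\sC^1$ with $\partial\chi=0$. For two characters $\chi$ and $\lambda$, expanding $\chi(\sigma\tau)\lambda(\sigma\tau)$ gives
\begin{equation}
\label{eq:anti}
\partial(\chi\lambda)=-\chi\cup\lambda-\lambda\cup\chi.
\end{equation}

\begin{defn}
A \emph{defining system} for $\langle\chi_a,\chi_b,\chi_c\rangle$ is a pair $(u,v)$ of elements of $\sC^1$ with
\[
\partial u=\chi_a\cup\chi_b,\qquad \partial v=\chi_b\cup\chi_c.
\]
Its \emph{value} is the class in $H^2(G_K,\Z/m)$ of the cocycle $\chi_a\cup v+u\cup\chi_c$. The \emph{triple Massey product} $\langle\chi_a,\chi_b,\chi_c\rangle$ is the set of all values. It is \emph{defined} if a defining system exists.
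\end{defn}

Adding characters to $u$ and $v$ produces another defining system.

\section{Classes split by a cyclic extension}
Let $M$ be the $G_K$-module $K_s^\times$, \emph{written additively}. Thus $H^2(G_K,M)$ is the Brauer group of $K$. We identify $\Z/m$ with the $m$-torsion of $M$ by $k\mapsto\zeta^k$. We use three standard facts.
\begin{enumerate}
\item[(a)] The map $H^2(G_K,\Z/m)\to H^2(G_K,M)$ is injective. This follows from the exact sequence $0\to\Z/m\to M\xrightarrow{m}M\to0$ and Hilbert's Theorem 90, which says that $H^1(G_K,M)=0$ \cite[Chapter X, \S1]{Se}.
\item[(b)] If $L/K$ is a finite Galois extension, then a class in $H^2(G_K,M)$ with zero restriction to $G_L$ is inflated from $H^2(\Gal(L/K),L^\times)$. This is the inflation--restriction sequence together with Hilbert's Theorem 90 \cite[Chapter X, \S4]{Se}.
\item[(c)] Let $\Gamma$ be a finite cyclic group, $N$ a $\Gamma$-module, and $\theta$ a cocycle whose class generates $H^2(\Gamma,\Z)$. Then every class in $H^2(\Gamma,N)$ is represented by $(\sigma,\tau)\mapsto\theta(\sigma,\tau)\,t$ for some $t\in N^\Gamma$ \cite[Chapter VIII, \S4]{Se}.
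\end{enumerate}

The next lemma is the classical statement that a Brauer class split by a cyclic extension is the class of a cyclic algebra \cite[Chapter XIV, \S\S1--2]{Se}. We include the proof to make clear that $\chi$ need not be surjective.

\begin{lem}
\label{lem:cyclic}
Let $\chi$ be a character. Every class in $H^2(G_K,M)$ with zero restriction to $\ker\chi$ is represented by $\lambda\cup\chi$ for some character $\lambda$.
\end{lem}
\begin{proof}
Put $\Gamma=G_K/\ker\chi$. Lift $\chi$ to a function $X\colon\Gamma\to\Z$ and write $\partial X=m\theta$. Under the isomorphism $H^2(\Gamma,\Z)\simeq{\rm Hom}(\Gamma,\Q/\Z)$, the class of $\theta$ corresponds to the injective homomorphism $\chi/m$, so it is a generator. By (b) and (c), the given class is represented by $\theta t$ with $t\in M^{G_K}$. Choose $r\in M$ with $mr=t$. Then $\lambda(\sigma)=r-\sigma r$ is a character, and
\[
\partial(Xr)(\sigma,\tau)=X(\tau)\,\sigma r-X(\sigma\tau)\,r+X(\sigma)\,r=\theta(\sigma,\tau)\,t-\lambda(\sigma)\chi(\tau).\qedhere
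\]
\end{proof}

\section{A quadratic map to the Brauer group}
Fix $b\in K^\times$. We first choose a $1$-cocycle $\eta\colon G_K\to M$ such that
\begin{equation}
\label{eq:eta}
2\eta=\chi_b\qquad\text{and}\qquad m^2\eta=0.
\end{equation}
For odd $m$, take $\eta=\frac{m+1}{2}\chi_b$. For even $m$, the characteristic of $K$ does not divide $2m$, so $b$ has a $2m$-th root $\beta\in M$; take $\eta(\sigma)=\sigma\beta-\beta$, and note that $2m$ divides $m^2$.

Both $2m$ and $m^2$ kill $\eta$. Hence $i^2\eta(\sigma)$ depends only on the class of the integer $i$ modulo $m$, and the following definition makes sense.

\begin{defn}
A pair $(\chi,f)$ is \emph{admissible} if $\chi$ is a character, $f\in\sC^1$ and $\partial f=\chi_b\cup\chi$. For such a pair, let $q(\chi,f)$ be the $M$-valued $2$-cochain
\[
q(\chi,f)(\sigma,\tau)=f(\sigma)\chi(\tau)-\chi(\tau)^2\,\eta(\sigma).
\]
\end{defn}

The sum of two admissible pairs is admissible.

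\begin{lem}
\label{lem:q}
If $(\chi,f)$ is admissible, then $q(\chi,f)$ is a cocycle. Its class in $H^2(G_K,M)$ is that of $\lambda\cup\chi$ for some character $\lambda$.
\end{lem}
\begin{proof}
Write $q=q(\chi,f)$. Let $\rho,\sigma,\tau\in G_K$, and let $i,j\in\Z$ represent $\chi(\sigma),\chi(\tau)$. Since $\rho\eta(\sigma)-\eta(\rho\sigma)=-\eta(\rho)$, we have
\begin{align*}
\partial q(\rho,\sigma,\tau)
&=\rho q(\sigma,\tau)-q(\rho\sigma,\tau)+q(\rho,\sigma\tau)-q(\rho,\sigma)\\
&=j\bigl(f(\sigma)-f(\rho\sigma)+f(\rho)\bigr)-\bigl(-j^2+(i+j)^2-i^2\bigr)\eta(\rho)\\
&=ij\,\chi_b(\rho)-2ij\,\eta(\rho),
\end{align*}
which is zero by \eqref{eq:eta}. Moreover $q(\sigma,\tau)=0$ when $\chi(\tau)=0$, so Lemma~\ref{lem:cyclic} applies.
\end{proof}

\section{Triple Massey products over arbitrary fields}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(u,v)$ be a defining system, and put $w=-u-\chi_a\chi_b$. By \eqref{eq:anti} we have $\partial w=\chi_b\cup\chi_a$. So $(\chi_a,w)$ and $(\chi_c,v)$ are admissible, and we may set
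\[
q_1=q(\chi_a,w),\qquad q_2=q(\chi_c,v),\qquad q_3=q(\chi_a+\chi_c,\,w+v).
\]
Expanding $q_3$ and using $2\eta=\chi_b$, we get
\[
q_1+q_2-q_3=-w\cup\chi_c-v\cup\chi_a+\chi_b\cup(\chi_a\chi_c).
\]
Multiplying $\chi_a(\sigma\tau)=\chi_a(\sigma)+\chi_a(\tau)$ by $v(\sigma\tau)=v(\sigma)+v(\tau)-\chi_b(\sigma)\chi_c(\tau)$, we get
\[
\partial(\chi_av)=-\chi_a\cup v-v\cup\chi_a+(\chi_a\chi_b)\cup\chi_c+\chi_b\cup(\chi_a\chi_c).
\]
Since $-w-\chi_a\chi_b=u$, the difference of these two equations is
\begin{equation}
\label{eq:key}
\chi_a\cup v+u\cup\chi_c=q_1+q_2-q_3-\partial(\chi_av).
\end{equation}
By Lemma~\ref{lem:q} and \eqref{eq:anti}, there are therefore characters $\lambda_1,\lambda_2,\lambda_3$ such that
\begin{align*}
[\chi_a\cup v+u\cup\chi_c]
&=[\lambda_1\cup\chi_a]+[\lambda_2\cup\chi_c]-[\lambda_3\cup(\chi_a+\chi_c)]\\
&=[\chi_a\cup(\lambda_3-\lambda_1)]+[(\lambda_2-\lambda_3)\cup\chi_c]
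\end{align*}
in $H^2(G_K,M)$. By (a), the same equality holds in $H^2(G_K,\Z/m)$. It says that the defining system $(u-\lambda_2+\lambda_3,\ v+\lambda_1-\lambda_3)$ has value $0$.
\end{proof}

Theorem~\ref{thm:global} is the special case in which $m$ is prime and $K$ is global.

\begin{proof}[Proof of Corollary~\ref{cor:U4}]
The Massey product is defined, so Theorem~\ref{thm:main} gives a defining system $(u,v)$ and $s\in\sC^1$ with $\partial s=\chi_a\cup v+u\cup\chi_c$. As in \cite{Dwy}, the formulas for $\partial u$, $\partial v$ and $\partial s$ say exactly that
\[
\begin{bmatrix}
1&\chi_a&-u&s\\
0&1&\chi_b&-v\\
0&0&1&\chi_c\\
0&0&0&1
\end{bmatrix}
\colon G_K\longrightarrow\U_4(\F_p)
\]
is a homomorphism. The three characters are independent, so its image maps onto the abelianization $\F_p^3$ of $\U_4(\F_p)$. No proper subgroup of a finite $p$-group has this property. Hence the homomorphism is surjective, and the fixed field of its kernel is the required extension.
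\end{proof}

\begin{rmk}
For $p=2$ the use of $K_s^\times$ in Section 4 has real content. With coefficients in $\F_2$, the analogue of Lemma~\ref{lem:cyclic} holds for every profinite group, whereas triple Massey vanishing does not \cite[Example 7.2]{MT1}; compare \cite[Remark 4.6]{MS1}. In our proof the additional information about fields enters because $q_1$, $q_2$ and $q_3$ take values in the fourth roots of unity, although their combination in \eqref{eq:key} takes values in $\{\pm1\}$.
\end{rmk}

\end{document}
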